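\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hei}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\dv}{div}

\title{A short proof that convex isoperimetric sets\\
in the Heisenberg group are Pansu bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Monti and Rickly on convex
isoperimetric sets in the Heisenberg group. A first variation inequality
shows that the boundary is flat at a characteristic point. A maximum
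principle for a linear transport equation then identifies the graph through
this point with the lower half of Pansu's bubble. No regularity theory,
flows, geodesics or second variation are needed.
\end{abstract}

\section{Introduction}

The Heisenberg group $\Hei$ is the space $\R^2\times\R$, with points $(z,t)$,
$z=(x,y)$, and product
\[
 (z,t)(z',t')=\big(z+z',\,t+t'+2(yx'-xy')\big).
\]
Its horizontal planes are spanned by the left-invariant vector fields
$X=\p_x+2y\p_t$ and $Y=\p_y-2x\p_t$. A measurable set $E\subseteq\Hei$ has a
volume $\V(E)$, its Lebesgue measure, and a horizontal perimeter
\begin{equation}\label{per}
 \Per(E)=\sup\Big\{\int_E(X\phi_1+Y\phi_2)\,dz\,dt \;\Big|\;
 \phi_1,\phi_2\in C^1_c(\R^3),\ \phi_1^2+\phi_2^2\le1\Big\}.
\end{equation}
The dilation $(z,t)\mapsto(\lambda z,\lambda^2t)$ multiplies $\V$ by
$\lambda^4$ and $\Per$ by $\lambda^3$. A set is \emph{isoperimetric} if it
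minimizes $\Per(E)^{4/3}/\V(E)$ among all measurable sets with
$0<\V(E)<\infty$.

Pansu \cite{P1,P2} proved an isoperimetric inequality in $\Hei$ and
conjectured that the optimal set is the bubble \eqref{bubble} below.
Minimizers exist by the work of Leonardi and Rigot \cite{LR}. The conjecture
was confirmed by Ritor\'e and Rosales \cite{RR} for sets of class $C^2$, by
Monti \cite{M} for axially symmetric sets, and by Ritor\'e \cite{R} for sets
that contain a horizontal disc and lie in the vertical cylinder over it. Our
subject is the following result of Monti and Rickly \cite{MR}, where
convexity has its usual meaning in $\R^3$.

\begin{thm}[Convex isoperimetric sets]\label{main}
Let $C\subseteq\Hei$ be a convex open isoperimetric set. Then a dilation and
a left translation take $C$ onto
\begin{equation}\label{bubble}
 \big\{(z,t)\in\Hei \;\big|\; |z|<1,\
 |t|<\arccos|z|+|z|\sqrt{1-|z|^2}\big\}.
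\end{equation}
\end{thm}

The proof in \cite{MR} foliates $\p C$ by geodesics. It obtains Sobolev
regularity of the horizontal normal from Alberti's rank one theorem, applies
Ambrosio's theory of flows of $BV$ vector fields to two kinds of graphs, and
describes the whole characteristic set. Cheng, Hwang and Yang \cite{CHY} have
a direct way to the foliation when the horizontal normal is known to be
continuous. Recently Chen, Kao and Lien \cite{CKL} posted a proof of the full
conjecture, which contains Theorem~\ref{main}. They construct smooth stable
approximations of a minimizer from penalized elliptic problems, and prove
second variation estimates that are uniform along the approximation.

\bigskip

The proof given here is independent of these results. Besides basic facts on
convex and Lipschitz functions, it uses only Brouwer's fixed point theorem and
the Gauss--Green formula. We work with the convex function $f:D\to\R$ whose
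graph is the lower boundary of $C$, and with the vector fields
\begin{equation}\label{uN}
 u=\nabla f+2z^\perp,\qquad N=u/|u|,\qquad\text{where } z^\perp=(-y,x).
\end{equation}
In Section~\ref{char} we move a characteristic point of $C$ to the origin. In
Section~\ref{curv} we derive one inequality that contains both the curvature
equation $\dv N=\mathrm{const}$ and a condition on $\p D$. It implies that
$0$ is an interior point of $D$ and that $\nabla f=O(|z|^2)$. This makes the
following theorem applicable near the origin. We denote by $B_r$ the open disc
of radius $r$ centered at $0\in\R^2$.

\begin{thm}[Uniqueness]\label{uniq}
Let $f_1,f_2$ be Lipschitz functions on $B_\rho$ with $f_1(0)=f_2(0)$, and let
$u_i=\nabla f_i+2z^\perp$. Assume that:
\begin{enumerate}
\item[i)] $u_i\cdot z^\perp\ge|z|^2$ a.e.~in $B_\rho$, for $i=1,2$;
\item[ii)] $\dv(u_1/|u_1|)=\dv(u_2/|u_2|)$ as distributions in $B_\rho$.
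\end{enumerate}
Then $f_1=f_2$.
\end{thm}

The idea, carried out in Section~\ref{trans}, is that the difference of the
two normals has a stream function. This function increases along the
characteristic direction of one graph and decreases along that of the other.
Both directions point away from the origin, so the function is constant. In
Section~\ref{final} we compare $f$ with the profile of the bubble on larger
and larger discs and obtain Theorem~\ref{main}.

Several ingredients come from earlier work. The curvature equation for $f$
and the use of the identity $\dv u^\perp=-4$ are in \cite{MR}. That a $C^2$
surface of constant curvature is determined near an isolated characteristic
point is known from \cite{CHMY,RR}, and Theorem~\ref{uniq} is a Lipschitz
counterpart of this fact. The two signs in \eqref{signs} are the two halves of
the monotonicity identity behind the comparison principle of \cite{CHMY}.
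Proving uniqueness through a linear transport equation is a classical method
for Hamilton--Jacobi equations \cite[Section 3.3]{E}. The fixed point argument
in Lemma~\ref{position} is the usual one for variational inequalities
\cite{HS}.

\section{Preliminaries}

Left translations and the reflection $\sigma(x,y,t)=(x,-y,-t)$ are affine maps
that preserve $\V$ and $\Per$. Like the dilations, they therefore preserve the
class of convex open isoperimetric sets.

Let $E\subseteq\R^3$ be a bounded open set with $\Ha(\p E)<\infty$. Then $E$
has finite Euclidean perimeter, and the Gauss--Green formula holds with the
reduced boundary $\p^*E\subseteq\p E$ and its outer unit normal $\nu$
\cite[Chapter 3]{AFP}. Put $\nu_H=(X\cdot\nu,Y\cdot\nu)\in\R^2$. As $X$ and
$Y$ are divergence free, the integral in \eqref{per} equals
$\int_{\p^*E}(\phi_1,\phi_2)\cdot\nu_H\,d\Ha$. Taking the supremum gives
$\Per(E)=\int_{\p^*E}|\nu_H|\,d\Ha$, and taking $\phi_1,\phi_2$ constant near
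$\overline E$ gives $\int_{\p^*E}\nu_H\,d\Ha=0$. Thus
\begin{equation}\label{area}
 \Per(E)=\int_{\p^*E}\big(|\nu_H|-e\cdot\nu_H\big)\,d\Ha
 \qquad\text{for every } e\in\R^2.
\end{equation}
On a graph $t=f(z)$ with downward normal,
$\nu_H\,d\Ha=(\nabla f+2z^\perp)\,dz$.

A nonempty convex open set $C$ of finite volume is bounded. It has the form
\begin{equation}\label{C}
 C=\{(z,t)\mid z\in D,\ f(z)<t<g(z)\},
\end{equation}
where $D\subseteq\R^2$ is bounded, open and convex, $f<g$, and $f,-g$ are
convex, hence locally Lipschitz in $D$. Given such a set, we define $u$ and
$N$ by \eqref{uN}.

The set \eqref{bubble}, translated by $(0,\pi/2)$, has $D=B_1$, $f=f_0$ and
$g=\pi-f_0$, where $f_0(z)=\arcsin|z|-|z|\sqrt{1-|z|^2}$. Differentiating, we
find
\begin{equation}\label{model}
 \nabla f_0=\frac{2|z|\,z}{\sqrt{1-|z|^2}},\qquad
 |u_0|=\frac{2|z|}{\sqrt{1-|z|^2}},\qquad
 N_0=z+\sqrt{1-|z|^2}\,\frac{z^\perp}{|z|}.
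\end{equation}
In particular $u_0\cdot z^\perp=2|z|^2$. The last term of $N_0$ is the rotated
gradient of a radial Lipschitz function, so $\dv N_0=2$ as distributions in
$B_1$. The perimeter and the volume of the bubble are
\begin{equation}\label{PV}
 8\pi\int_0^1\frac{r^2\,dr}{\sqrt{1-r^2}}=2\pi^2
 \qquad\text{and}\qquad
 4\pi\int_0^1\frac{r^4\,dr}{\sqrt{1-r^2}}=\frac{3\pi^2}{4}.
\end{equation}

\section{Characteristic points of convex sets}\label{char}

We say that a set $C$ as in \eqref{C} is in \emph{normal position} if
$0\in\overline C\subseteq\{t\ge0\}$. This means that the horizontal plane at
the origin supports $C$ from below, so the origin is a characteristic point.

\begin{lem}[Normal position]\label{position}
Some left translate of $C$ is in normal position. If $C$ is in normal
position, then at every point $z\ne0$ where $f$ is differentiable,
\begin{equation}\label{radial}
 u(z)\cdot z\ge f(z)\ge0\qquad\text{and}\qquad u(z)\ne0 .
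\end{equation}
\end{lem}

\begin{proof}
For $p=(z,t)$ let $n(p)=(2z^\perp,1)\in\R^3$, and let $\Pi$ be the Euclidean
nearest point projection onto $\overline C$. By Brouwer's theorem the map
$p\mapsto\Pi(p-n(p))$ has a fixed point $p\in\overline C$. Then
$n(p)\cdot(q-p)\ge0$ for all $q\in\overline C$. The left hand side is the
$t$-coordinate of $p^{-1}q$, so $p^{-1}C$ is in normal position.

Now let $C$ be in normal position. Then $f\ge0$. The origin lies on or above
the tangent plane to the graph of $f$ at $z$, whence
$f(z)\le\nabla f(z)\cdot z=u(z)\cdot z$. If $u(z)=0$, it follows that
$f(z)=0$. Then $z$ is a minimum point of $f$, so $\nabla f(z)=0$ and
$2z^\perp=u(z)=0$.
\end{proof}

\section{Curvature inequality for convex isoperimetric sets}\label{curv}

In this section $C$ is a convex open isoperimetric set. After a dilation and
a left translation we may assume that
\begin{equation}\label{norm}
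 3\Per(C)=8\V(C)\qquad\text{and $C$ is in normal position.}
\end{equation}
By \eqref{radial}, the field $N$ is defined a.e.~in $D$.

\begin{prop}[Curvature inequality]\label{first}
Let $\phi$ be a Lipschitz function on $\R^2$ that is either nonnegative or
compactly supported in $D$. Then, for all $e\in\R^2$ with $|e|\le1$,
\begin{equation}\label{ineq}
 \int_D\big((N-e)\cdot\nabla\phi+2\phi\big)\,dz\ge0 .
\end{equation}
In particular, $\dv N=2$ as distributions in $D$.
\end{prop}

\begin{proof}
For small $\e>0$ let $C_\e=\{(z,t)\mid z\in D,\ f(z)+\e\phi(z)<t<g(z)\}$.
Since $f<g$, dominated convergence gives
$\V(C_\e)=\V(C)-\e\int_D\phi\,dz+o(\e)$. By minimality and \eqref{norm},
\begin{equation}\label{lower}
 \Per(C_\e)\ge\Per(C)\Big(\frac{\V(C_\e)}{\V(C)}\Big)^{3/4}
 =\Per(C)-2\e\int_D\phi\,dz+o(\e).
\end{equation}

Let $\Gamma$ be $\p C$ with the graph of $f$ over $D$ removed. Then $\p C_\e$
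is contained in the union of $\Gamma$ and the graph of $f+\e\phi$ over $D$,
and both have finite area. The set $C_\e$ lies above this graph, and it lies
inside $C$ near $\Gamma$, for either kind of $\phi$. Nested sets have the same
normal at common points of their reduced boundaries. So, $\Ha$-a.e.~on
$\p^*C_\e$, the normal of $C_\e$ is the downward normal of the graph or the
normal $\nu$ of $C$ on $\Gamma$. The integrand in \eqref{area} is nonnegative
because $|e|\le1$, and therefore
\[
 \Per(C_\e)\le\int_\Gamma\big(|\nu_H|-e\cdot\nu_H\big)\,d\Ha
 +\int_D\big(|u+\e\nabla\phi|-e\cdot(u+\e\nabla\phi)\big)\,dz .
\]
For $\e=0$ this is an equality. Subtracting, and using dominated convergence
together with $u\ne0$ a.e., we get
\[
 \Per(C_\e)\le\Per(C)+\e\int_D(N-e)\cdot\nabla\phi\,dz+o(\e).
\]
Comparison with \eqref{lower} proves \eqref{ineq}. For the last statement,
take $e=0$ and apply \eqref{ineq} to $\pm\phi$ with $\phi\in C_c^\infty(D)$.
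\end{proof}

\begin{prop}[Flatness at the origin]\label{flat}
We have $0\in D$, $f(0)=0$, and $\nabla f(z)=O(|z|^2)$ as $z\to0$ through
points of differentiability.
\end{prop}

\begin{proof}
The choice $\phi=\frac12(r^2-|z|^2)_+$ in \eqref{ineq} gives
\begin{equation}\label{flux}
 \int_{D\cap B_r}(N-e)\cdot z\,dz\le\frac\pi2r^4
 \qquad\text{for all } r>0,\ |e|\le1 .
\end{equation}
Suppose that $0\notin D$. Then $0\in\p D$, and there is a unit vector $e$ with
$e\cdot z<0$ on $D$. We have $N\cdot z\ge0$ by \eqref{radial}, and
$r(D\cap B_1)\subseteq D\cap B_r$ for $0<r\le1$ by convexity. So the left hand
side of \eqref{flux} is at least $r^3\int_{D\cap B_1}|e\cdot z|\,dz$, which is
impossible for small $r$. Hence $0\in D$, and $f(0)=0$ by normal position.

For small $r$, let $\Lambda(r)<\infty$ be the supremum of $|\nabla f|$ over
the points of differentiability in $B_r$. If $z\in B_{r/2}$ is such a point,
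convexity and $f\ge0$ give $f(z+h)\ge(\nabla f(z)\cdot h)_+$ for
$h\in B_{r/2}$. We integrate in $h$, and then use \eqref{radial} and
\eqref{flux} with $e=0$:
\[
 \frac{r^3}{12}\,|\nabla f(z)|\le\int_{B_r}f(\zeta)\,d\zeta
 \le\int_{B_r}|u|\,N\cdot\zeta\,d\zeta
 \le\big(\Lambda(r)+2r\big)\frac\pi2r^4 .
\]
Thus $\Lambda(r/2)\le6\pi r\,(\Lambda(r)+2r)$. Since $\Lambda$ is bounded near
$0$, this gives $\Lambda(r)=O(r)$. A second application gives
$\Lambda(r)=O(r^2)$.
\end{proof}

\section{Transport argument}\label{trans}

In this section no convexity is assumed. We use the identity
$-a^\perp\cdot b=a\cdot b^\perp$ for $a,b\in\R^2$.

\begin{lem}[Maximum principle]\label{max}
Let $v\in L^\infty(B_\rho;\R^2)$ satisfy $\dv v=4$ as distributions and
$v\cdot z\ge|z|^2$ a.e. If $w$ is Lipschitz on $B_\rho$, $w(0)=0$ and
$v\cdot\nabla w\le0$ a.e., then $w\le0$.
\end{lem}

\begin{proof}
Fix $\tau>0$ and put $\phi=(w-\tau)_+$ and $\eta=|z|^{-4}-\rho^{-4}$. Almost
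everywhere in $B_\rho$ we have $\eta\,v\cdot\nabla\phi\le0$ and
\[
 v\cdot\nabla\eta+4\eta=-4|z|^{-6}\,v\cdot z+4|z|^{-4}-4\rho^{-4}
 \le-4\rho^{-4}.
\]
Since $\phi$ vanishes near $0$, the product $\phi\eta$ is Lipschitz, and it
vanishes on $\p B_\rho$. Testing the equation $\dv v=4$ with it, we obtain
\[
 0=\int_{B_\rho}\big(v\cdot\nabla(\phi\eta)+4\phi\eta\big)\,dz
 \le-4\rho^{-4}\int_{B_\rho}\phi\,dz .
\]
So $w\le\tau$, and $\tau>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $N_i=u_i/|u_i|$, which is defined a.e.~by i), and let
$v_i=-u_i^\perp=2z-(\nabla f_i)^\perp$. Then $\dv v_i=4$ and
$v_i\cdot z=u_i\cdot z^\perp\ge|z|^2$, so Lemma~\ref{max} applies to both
$v_1$ and $v_2$.

By ii), the bounded field $N_1-N_2$ is divergence free in the disc. Hence
$N_1-N_2=(\nabla\psi)^\perp$ for a Lipschitz function $\psi$ with $\psi(0)=0$.
From $v_i\cdot\nabla\psi=u_i\cdot(N_1-N_2)$ we get
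\begin{equation}\label{signs}
 v_1\cdot\nabla\psi=|u_1|(1-N_1\cdot N_2)\ge0,\qquad
 v_2\cdot\nabla\psi=-|u_2|(1-N_1\cdot N_2)\le0 .
\end{equation}
By Lemma~\ref{max}, the first inequality gives $\psi\ge0$ and the second gives
$\psi\le0$. Therefore $N_1=N_2$ a.e., and $u_1$, $u_2$ are parallel. It
follows that
\[
 v_1\cdot\nabla(f_1-f_2)=-u_1^\perp\cdot(u_1-u_2)=0\quad\text{a.e.}
\]
Applying Lemma~\ref{max} to $\pm(f_1-f_2)$, we conclude that $f_1=f_2$.
\end{proof}

\section{Characterization of convex isoperimetric sets}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume \eqref{norm}. By Proposition~\ref{flat}, $0\in D$. Let
$d=\operatorname{dist}(0,\p D)$ and $R=\min\{1,d\}$.

\medskip
\emph{Claim 1. We have $f=f_0$ in $B_R$.}
\medskip

Let $\rho$ be the supremum of the radii $r<R$ such that
\begin{equation}\label{angular}
 u\cdot z^\perp\ge|z|^2,\qquad\text{that is,}\qquad
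 \nabla f\cdot z^\perp\ge-|z|^2,
\end{equation}
holds a.e.~in $B_r$. By Proposition~\ref{flat}, $\rho>0$. For $r<\rho$, the
functions $f$ and $f_0$ are Lipschitz on $B_r$ and vanish at $0$. Both satisfy
\eqref{angular}, and $\dv N=\dv N_0=2$. Theorem~\ref{uniq} gives $f=f_0$ on
each such $B_r$, hence on $B_\rho$.

Suppose that $\rho<R$. Then there are points of differentiability $z_k$, with
$|z_k|\to\rho$, at which \eqref{angular} fails. Along a subsequence,
$z_k\to\zeta\in\p B_\rho$ and $\nabla f(z_k)\to\xi$. The vector $\xi$ is a
subgradient of $f$ at $\zeta$, and $\xi\cdot\zeta^\perp\le-\rho^2$. But $f$ is
constant on $\p B_\rho$, so $\xi\cdot(z-\zeta)\le0$ for all $z\in\p B_\rho$.
This forces $\xi\cdot\zeta^\perp=0$, a contradiction. Hence $\rho=R$.

\medskip
\emph{Claim 2. We have $D=B_1$.}
\medskip

Suppose that $d<1$, and choose a unit vector $e$ with $de\in\p D$. A
supporting line of $D$ at $de$ must be tangent to $B_d$, so $z\cdot e<d$ on
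$D$. For $0<\e<d$ let $D_\e=\{z\in D\mid z\cdot e>d-\e\}$. Inequality
\eqref{ineq} with $\phi=(z\cdot e-d+\e)_+$ gives
\begin{equation}\label{cap}
 \int_{D_\e}(1-N\cdot e)\,dz\le2\int_{D_\e}\phi\,dz
 \le2\e^2\operatorname{diam}D .
\end{equation}
The integrand on the left is nonnegative. The circular cap $D_\e\cap B_d$ has
area at least $\sqrt d\,\e^{3/2}$ and shrinks to the point $de$ as $\e\to0$.
On this cap $N=N_0$ by Claim 1, and $N_0(de)\cdot e=d$ by \eqref{model}. So
for small $\e$ the left hand side of \eqref{cap} is at least
$\frac12(1-d)\sqrt d\,\e^{3/2}$. This contradicts \eqref{cap} as $\e\to0$.

Thus $d\ge1$, and $f=f_0$ on $B_1$. Since $|\nabla f_0|\to\infty$ as
$|z|\to1$, while $f$ is locally Lipschitz in $D$, no point of $\p B_1$ belongs
to $D$. As $D$ is connected, $D=B_1$.

\medskip
\emph{Claim 3. We have $g=\pi-f_0$.}
\medskip

The reflected set $\sigma(C)$ is convex, open and isoperimetric, and it also
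satisfies $3\Per=8\V$. Its projection is $B_1$, and its lower boundary is the
graph of $-g(x,-y)$. Put it in normal position by a left translation. By
Claim~2 the translate again has projection $B_1$, so the translation is
vertical. By Claim~1, $-g(x,-y)$ then differs from $f_0$ by a constant. Hence
$g=\pi+\ell-f_0$ for some $\ell\in\R$, and $\ell\ge0$ because $g>f_0$ on
$B_1$.

So $C$ consists of the two halves of the bubble, separated by a vertical
cylinder of radius $1$ and height $\ell$. On the side of the cylinder
$|\nu_H|=1$, and \eqref{PV} gives
\[
 \Per(C)=2\pi^2+2\pi\ell,\qquad \V(C)=\frac{3\pi^2}{4}+\pi\ell .
\]
The normalization $3\Per(C)=8\V(C)$ reduces to $6\pi\ell=8\pi\ell$, so
$\ell=0$.

\medskip
By the three claims, the left translation by $(0,-\pi/2)$ takes $C$ onto the
set \eqref{bubble}.
\end{proof}

\end{document}
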